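\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\der}{{\rm der}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}

\title[Degrees of maximal special subvarieties]{A short proof of the degree bound for non-facteur maximal special subvarieties}
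\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G35, 11G18, 14Q20}
\keywords{Shimura varieties, special subvarieties, effectivity, vector fields}

\begin{document}

\begin{abstract}
Daw, Javanpeykar, and K\"uhne gave an effective bound for the degrees of the non-facteur maximal special subvarieties of a subvariety $Z$ of a Shimura variety. We give a short proof of their theorem, based on differentiation and the Borel density theorem, with an explicit bound that involves only $\deg Z$ and the dimensions of the Shimura datum.
\end{abstract}

\maketitle

\section{Introduction}

The problem considered here comes from the following statement.

\begin{conj}[Andr\'e-Oort]
Among the special subvarieties lying in a given subvariety $Z$ of a Shimura variety, only finitely many are maximal for inclusion.
\end{conj}

This is now a theorem \cite{PST}. For applications, for instance to the Torelli locus, one would also like to know how complicated these maximal special subvarieties can be. Daw, Javanpeykar, and K\"uhne treated those that are non-facteur in the sense of Ullmo (see Section \ref{special}). For a Shimura variety of adjoint type and of level $K=\prod_pK_p$, they bounded the degree of such a subvariety by an effectively computable constant $c(\dim Z,\deg Z)$ (see \cite{DJK}, Theorem 1.3). Here and below, degrees refer to the Baily-Borel line bundle. We prove their theorem in the following form.

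\begin{teo}\label{maintheorem}
Let $(\mathbf G,X)$ be a Shimura datum with $\mathbf G$ adjoint, and let $K\subset\mathbf G(\AAA_f)$ be any compact open subgroup. Put
\begin{align*}
N=\dim\mathbf G,\qquad n=\dim X,\qquad m=2^{n+1}(n+1)(n+2)!.
\end{align*}
If $Z$ is a subvariety of $\Sh_K(\mathbf G,X)$ and $V$ is a non-facteur maximal special subvariety of $Z$, then
\begin{align*}
\deg V\leq\bigl(7^{N^2}m^n\deg Z\bigr)^{2^{N^2}}.
\end{align*}
\end{teo}

In particular, the bound is independent of the level. We have not tried to optimize the exponent, which is larger than the one produced by the method of \cite{DJK}.

The proof runs as follows. Write $V$ as the image of an orbit of a semisimple group $H$. We lift $V$ and $Z$ to a frame bundle, on which right translation by $H$ is given by algebraic vector fields. By differentiating equations along these fields, we cut the lift of $Z$ down to a subvariety $W$ of bounded degree to which they are tangent. On the universal cover, $W$ is then invariant under $H$ on the right and under a lattice of $H$ on the left. Its germ at the identity is therefore stable under conjugation by the lattice. This is an algebraic condition on each finite jet, so the germ is stable under conjugation by all of $H$. Thus $W$ is invariant under $H$ \emph{on the left} as well, and a monodromy argument shows that its image in $Z$ is special. By maximality, the image is $V$.

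The proof in \cite{DJK} also cuts $Z$ down step by step, and we owe that plan to it. There, the cuts are made by Hecke correspondences at a prime depending on $V$. Controlling this prime and these correspondences requires Prasad's volume formula, Galois cohomology, and Bruhat-Tits theory. Binyamini and Daw \cite{BD} later brought the standard principal bundle and its foliation into the problem, and theirs is the work closest to ours. They bound the degrees of all weakly optimal subvarieties, in terms of equations for the Shimura variety and its canonical connection, by combining multiplicity estimates with the Ax-Schanuel theorem of \cite{MPT}. Baldi and Urbanik \cite{BU} treat variations of mixed Hodge structure, using the Ax-Schanuel theorem of \cite{BCFN}. Both papers cover more subvarieties than Theorem \ref{maintheorem} does. For non-arithmetic ball quotients, Hu and Zhang \cite{HZ} impose successive tangency conditions, as we do, and identify the resulting invariant subvarieties by Ratner's theory.

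Our argument needs no volume estimates, Hecke correspondences, functional transcendence, or ergodic theory. Their place is taken by the observation on germs made above, which is Lemma \ref{germ}. Apart from foundational facts, we quote only the Borel density theorem, the normality theorem of Deligne and Andr\'e, and a theorem of Fujino, the last solely to give $m$ a numerical value.

Several of the devices below are borrowed. Cutting by derivatives is the method of the zero estimates of transcendence theory (see \cite{Philippon}), and our vector fields are a variant of the higher Ramanujan vector fields (see \cite{Fonseca}). Applying Borel density to jets is familiar from Gromov's theory of rigid geometric structures \cite{Gromov}. The use of monodromy in Lemma \ref{monodromy} follows the proofs of the hyperbolic Ax-Lindemann theorem (see \cite{UY}).

\section{Preliminaries}

All varieties are complex. As in \cite{DJK}, subvarieties are closed and irreducible.

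\subsection{Degrees}\label{degrees}

Let $\mathcal L$ be an ample line bundle on a projective variety. The degree of an irreducible locally closed subset $W$ is that of its closure. In affine space, we use $\mathcal L=\mathcal O(1)$. We need two standard facts (see \cite{Fulton}, Section 2.5, and \cite{Heintz}, Lemma 2).
\begin{itemize}
\item[(D1)] If a global section of $\mathcal L^e$ is not identically zero on $W$, then each irreducible component of its zero locus in $W$ has degree at most $e\deg W$.
\item[(D2)] If $W\subset\AAA^M$, then the closure of the image of $W$ under a linear map has degree at most $\deg W$.
\end{itemize}

\subsection{Vector fields}

An analytic set is a reduced, locally closed, complex analytic subset $A$ of a complex manifold. A holomorphic vector field defined near $A$ is \emph{tangent} to $A$ if it is so at every smooth point. Equivalently, it preserves the ideal sheaf of $A$. In that case its local flow preserves $A$. If $A$ is irreducible, tangency can be tested on any non-empty open subset of $A$.

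The next lemma is the classical construction of equations by projection (cf. the proof of \cite{Mumford70}, Theorem 1).

\begin{lem}\label{equation}
Let $W\subset\AAA^M$ be irreducible and locally closed, and let $v:W\to\CC^M$ be a holomorphic vector field along $W$ that is not tangent to $W$ at some smooth point. Then some polynomial $F$ of degree at most $\deg W$ vanishes on $W$, while $vF$ does not vanish identically on $W$.
\end{lem}

\begin{proof}
Take a smooth point $w$ with $v(w)\notin T_wW$, and a linear map $\lambda:\AAA^M\to\AAA^{\dim W+1}$ that is injective on $T_wW\oplus\CC v(w)$. Both conditions persist when $w$ moves slightly in $W$. The closure of $\lambda(W)$ is a hypersurface and, by (D2), its irreducible equation $F_0$ has degree at most $\deg W$. After moving $w$, we may assume that $\lambda(w)$ is a smooth point of it. The kernel of $dF_0$ at $\lambda(w)$ is then $\lambda(T_wW)$, which does not contain $\lambda(v(w))$. Take $F=F_0\circ\lambda$.
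\end{proof}

\section{Shimura varieties}\label{shimura}

This section collects the known results that we use; general references are \cite{Milne} and \cite{Moonen}. Let $(\mathbf G,X)$, $N$, $n$, and $m$ be as in Theorem \ref{maintheorem}. The theorem is trivial for $n=0$, so we assume that $n\geq1$. Fix a connected component $X^+$ of $X$ and an arithmetic subgroup $\Gamma\subset\mathbf G(\QQ)\cap\mathbf G(\RR)^+$, and write
\begin{align*}
\pi:X^+\to S=\Gamma\backslash X^+.
\end{align*}
\emph{Except in Section \ref{reductions}, we assume that $\Gamma$ is neat.} Then $S$ is smooth and $\pi$ is a covering with group $\Gamma$.

\subsection{The bounded realization}\label{bounded}

We regard $X^+$ as a bounded domain in $\CC^n$, with coordinates $z_1,\ldots,z_n$, by the Harish-Chandra embedding (see \cite{AMRT}, Chapter III, Section 2). An element $\xi\in\Lie\mathbf G(\RR)$ induces a holomorphic vector field on $X^+$, again denoted $\xi$, by
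\begin{align*}
(\xi u)(x)=\frac{d}{dt}\Big|_{t=0}u(\exp(t\xi)x).
\end{align*}
Its coefficients are polynomials of degree at most $2$ in the $z_j$. Let $\fg$ be the complex span of these fields and let $r=\dim\fg$, so that $2n+1\leq r\leq N$. The space $\fg$ is the quotient of $\Lie\mathbf G(\CC)$ by the factors that come from compact factors of $\mathbf G(\RR)$. Hence the action of $\mathbf G(\RR)^+$ on $\fg$ by push-forward extends to an algebraic representation $\rho:\mathbf G(\CC)\to\GL(\fg)$, and $\det\rho=1$.

For $x\in X^+$, let $\fq_x\subset\fg$ be the subspace, of codimension $n$, of fields vanishing at $x$. The map $x\mapsto\fq_x$ is the Borel embedding. It identifies $X^+$ equivariantly with a locally closed complex submanifold of a Grassmannian of $\fg$.

Let $\cR$ be the ring of holomorphic functions $f$ on $X^+$ that satisfy
\begin{align*}
|f(x)|\leq C\dist(x,\partial X^+)^{-C'}
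\end{align*}
for some $C,C'>0$. It contains the polynomials and, by Cauchy's estimates, it is stable under each $\partial/\partial z_j$.

\subsection{The Baily-Borel line bundle}\label{BB}

The canonical bundle of $S$ extends to the ample Baily-Borel line bundle $L$ on the normal projective variety $\overline S$ of \cite{BB}. We use two of its properties.
\begin{itemize}
\item[(L1)] The global sections of $L^k$ are the $\Gamma$-invariant forms $f\cdot(dz_1\wedge\cdots\wedge dz_n)^k$ with $f\in\cR$. We identify such a section with $f$.
\item[(L2)] The bundle $L^m$ is very ample.
\end{itemize}

Property (L1) is the description of sections as holomorphic automorphic forms of moderate growth (see \cite{Mumford77}, Propositions 3.3 and 3.4). There, the growth condition is that $f(g\cdot0)j(g,0)^k$ is polynomially bounded in $\|g\|$, where $j$ is the Jacobian determinant. This is the same as $f\in\cR$. Indeed, by the Cartan decomposition, we may suppose that $g\cdot0=(\tanh t_i)_i$ lies in a maximal polydisc. Then $\log\|g\|$ and $-\log\dist(g\cdot0,\partial X^+)$ are both comparable to $t=\max|t_i|$ for large $t$, and $\log|j(g,0)|=O(t)$.

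For (L2), let $\tau$ be the map to $\overline S$ from a smooth toroidal compactification with normal crossing boundary $E$. By \cite{Mumford77}, Proposition 3.4, $\tau^*L$ is the log canonical bundle. As observed in \cite{Alexeev}, it follows that $(\overline S,\tau_*E)$ is a log canonical pair with log canonical class $L$. Fujino has shown that, if the log canonical class of an $n$-dimensional projective log canonical pair is ample and Cartier, then its multiple by $2^{n+1}(n+1)(n+2)!$ is very ample (see \cite{Fujino}, Theorem 1.1, Remark 1.3, and Corollary 1.4, with $a=2$).

\subsection{Special subvarieties}\label{special}

The special subvarieties of $S$ are the sets $V=\pi(X^+_{\mathbf H})$, where $(\mathbf H,X_{\mathbf H})$ is a Shimura subdatum and $X^+_{\mathbf H}\subset X^+$ is a connected component of $X_{\mathbf H}$. We take $\mathbf H$ to be the generic Mumford-Tate group on $X_{\mathbf H}$, and we put
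\begin{align*}
H=\mathbf H^\der(\RR)^+,\qquad\fh=\Lie H,\qquad\Gamma_H=\Gamma\cap H.
\end{align*}
The group $H$ acts transitively on $X^+_{\mathbf H}$, with connected stabilizers. No $\QQ$-simple factor of $\mathbf H^\der$ is compact over $\RR$, so $\Gamma_H$ is Zariski dense in $\mathbf H^\der$ by the Borel density theorem (see \cite{PR}, Theorem 4.10). As in \cite{Ullmo} and \cite{DJK}, we call $V$ \emph{non-facteur} if the centralizer of $\mathbf H^\der$ in $\mathbf G(\RR)$ is compact.

\subsection{Monodromy}\label{andre}

Let $Y$ be a subvariety of $S$, let $\wt Y$ be an irreducible component of $\pi^{-1}(Y)$, and let $\mathbf P$ be the generic Mumford-Tate group on $\wt Y$. Then $\wt Y$ lies in a single $\mathbf P^\der(\RR)^+$-orbit $X^+_{\mathbf P}$, and $\pi(X^+_{\mathbf P})$ is special (see \cite{Moonen}, Section 2). The stabilizer $\Gamma_Y$ of $\wt Y$ in $\Gamma$ is the monodromy group of the smooth locus of $Y$. The theorem of Deligne and Andr\'e states that the identity component $\mathbf M$ of the Zariski closure of $\Gamma_Y$ is a normal subgroup of $\mathbf P^\der$ (see \cite{Andre}, Theorem 1).

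\section{Vector fields of bounded degree}\label{fields}

Fix a point $o\in X^+$. In this section, we trivialize the frame bundle $\Gamma\backslash(X^+\times\GL(\fg))$ over a Zariski neighbourhood of $\pi(o)$, and we write down the vector fields that lift right translation. Their degrees are found by counting weights of modular forms.

\subsection{Choosing coordinates}

By (L2), there is a basis $f_0,\ldots,f_\ell$ of the sections of $L^m$ such that $f_0(o)\neq0$ and such that, with $\varphi_i=f_i/f_0$, the functions $\varphi_1,\ldots,\varphi_n$ are local coordinates at $o$. Put $\cR_e=f_0^{-e}\cR$. Then
\begin{align*}
\cR_e\subset\cR_{e+1},\qquad\cR_e\cR_{e'}\subset\cR_{e+e'},\qquad(\partial/\partial z_j)\cR_e\subset\cR_{e+1}.
\end{align*}
By (L1), the space $\cR_e^\Gamma$ of $\Gamma$-invariant elements of $\cR_e$ is $f_0^{-e}H^0(\overline S,L^{me})$.

Put $a=2nm$ and, for $1\leq i,j\leq n$,
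\begin{align*}
J=\det(\partial\varphi_i/\partial z_j)\in\cR_{2n},\qquad\delta=J^m/f_0\in\cR_{a+1},\qquad D_i=\delta\,\partial/\partial\varphi_i.
\end{align*}
Since $J^m$ and $f_0$ transform in the same way under $\Gamma$, the function $\delta$ and the vector fields $D_i$ are $\Gamma$-invariant. The $D_i$ form a basis of the tangent space at $o$. By Cramer's rule, $J\,\partial/\partial\varphi_i$ is a combination of the $\partial/\partial z_j$ with coefficients in $\cR_{2n-2}$. As $J^{m-1}/f_0\in\cR_{a-2n+1}$, we obtain
\begin{align}\label{raise}
D_i\cR_e\subset\cR_{e+a}.
\end{align}

\begin{lem}\label{frame}
There is a meromorphic map $\Psi$ from $X^+$ to ${\rm Hom}(\fg,\CC^r)$, with matrix entries in $\cR_{3a}$, such that
\begin{itemize}
\item[(1)] $\Psi(o)$ is invertible,
\item[(2)] the $i$-th coordinate of $\Psi(x)\eta$ is $(\eta\varphi_i)(x)$, for $1\leq i\leq n$ and $\eta\in\fg$, and
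\item[(3)] $\Psi(\gamma x)\rho(\gamma)=\Psi(x)$ for all $\gamma\in\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
For $1\leq i,j,k\leq n$, consider the linear maps
\begin{align*}
\eta\mapsto\eta\varphi_i,\qquad\eta\mapsto D_j(\eta\varphi_i),\qquad\eta\mapsto D_kD_j(\eta\varphi_i)
\end{align*}
on $\fg$. By (\ref{raise}), they take values in $\cR_{2+2a}\subset\cR_{3a}$. If all of these functions vanish at $o$, then so does the $2$-jet of $\eta$, and then $\eta=0$ because its coefficients have degree at most $2$. Evaluated at $o$, the maps therefore span the dual of $\fg$. The $n$ maps of the first kind are independent at $o$, their common kernel being $\fq_o$. We complete them to a list of $r$ of the maps that gives a basis at $o$, and we take these as the coordinates of $\Psi$. Property (3) holds because the $\varphi_i$ and the $D_j$ are $\Gamma$-invariant.
\end{proof}

\subsection{The frame bundle}

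We identify $\fg$ with $\CC^r$ by means of $\Psi(o)$, so that $\fq_o$ is defined by the vanishing of the first $n$ coordinates. Let $Q$ be the stabilizer of $\fq_o$ in $\GL(\fg)$. By Lemma \ref{frame} (3), together with (\ref{raise}), Cramer's rule, and $\det\rho=1$, we have
\begin{align*}
\Delta:=\det\Psi\in\cR^\Gamma_{3ar},\qquad\Theta_i:=\Delta\cdot(D_i\Psi)\Psi^{-1}\in{\rm Mat}_r(\cR^\Gamma_{3ar+a}).
\end{align*}
Let $U\subset S$ be the Zariski open neighbourhood of $\pi(o)$ on which $f_0$, $\delta$, and $\Delta$ are non-zero. Put $\wt U=\pi^{-1}(U)$ and $B=U\times\GL(\fg)$, and denote by $q$ the matrix coordinate on $B$. The map
\begin{align*}
p:\wt U\times\GL(\fg)\to B,\qquad(x,g)\mapsto(\pi(x),\Psi(x)g)
\end{align*}
is the quotient by the free action $\gamma(x,g)=(\gamma x,\rho(\gamma)g)$ of $\Gamma$. By Lemma \ref{frame} (2), we have $\Psi(x)\fq_x=\fq_o$ for $x\in\wt U$. Hence
\begin{align}\label{graph}
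p^{-1}(U\times Q)=\{(x,g)\in\wt U\times\GL(\fg):g\fq_o=\fq_x\}.
\end{align}

We measure degrees in $B\subset\overline S\times\PP^{r^2}$ by the very ample bundle $\mathcal L=L^m\boxtimes\mathcal O(1)$. It embeds $B$ in an affine space whose coordinates are the $\varphi_i$, the $q_{jk}$, and the $\varphi_iq_{jk}$, for $1\leq i\leq\ell$. Let $\cB_e$ be the space of polynomials of degree at most $e$ in the $q_{jk}$ with coefficients in $\cR_e^\Gamma$. It contains the polynomials of degree at most $e$ in the affine coordinates. After multiplication by $f_0^e$, each element of $\cB_e$ defines a global section of $\mathcal L^e$ with the same zeros in $B$.

\subsection{Lifting right translation}

For $\xi\in\Lie\mathbf G(\RR)$, define a vector field on $\wt U\times\GL(\fg)$ by
\begin{align}\label{sharp}
\xi^\sharp(x,g)=\bigl((g\xi)_x,\ g\,d\rho(\xi)\bigr),
\end{align}
where $(g\xi)_x$ is the value at $x$ of the field $g\xi\in\fg$. It is $\Gamma$-invariant, so it descends to a vector field on $B$, which we also denote $\xi^\sharp$.

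\begin{lem}\label{degreefield}
Put $b=4ar=8nmr$. Then $\delta\Delta\,\xi^\sharp$ maps $\cB_e$ into $\cB_{e+b}$.
\end{lem}

\begin{proof}
By Lemma \ref{frame} (2), we have $\xi^\sharp\varphi_i=(\Psi(x)g\xi)_i=(q\xi)_i$ for $1\leq i\leq n$. Applying the chain rule to $u\in\cR_e^\Gamma$ and to $q=\Psi(x)g$, we find that
\begin{align*}
\delta\Delta\,\xi^\sharp u=\Delta\sum_{i=1}^n(q\xi)_iD_iu,\qquad
\delta\Delta\,\xi^\sharp q=\sum_{i=1}^n(q\xi)_i\Theta_iq+\delta\Delta\,q\,d\rho(\xi).
\end{align*}
So this derivation raises the degree in $q$ by at most $1$, and it raises the index $e$ of the coefficients by at most $3ar+a+1\leq b$.
\end{proof}

\section{The geometric criterion}\label{sec:criterion}

Let $V=\pi(X^+_{\mathbf H})$ be a non-facteur special subvariety of $S$, and let $H$, $\fh$, and $\Gamma_H$ be as in Section \ref{special}. We carry out the constructions of Section \ref{fields} at a point $o\in X^+_{\mathbf H}$, and we lift $V$ to $B$ by setting
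\begin{align*}
\Lambda=\{h\in H:ho\in\wt U\},\qquad\sigma:\Lambda\to B,\quad h\mapsto p(ho,\rho(h)).
\end{align*}
The set $\Lambda$ is open in $H$ and contains $\Gamma_H$. It is connected, because it is a bundle with connected fibres over $X^+_{\mathbf H}\cap\wt U$, the complement of a proper closed analytic subset of $X^+_{\mathbf H}$. By (\ref{graph}), the image of $\sigma$ lies in $(V\cap U)\times Q$.

\begin{teo}\label{criterion}
Let $W$ be a subvariety of $U\times Q$ containing $\sigma(\Lambda)$, and suppose that $\xi^\sharp$ is tangent to $W$ for every $\xi\in\fh$. Then the Zariski closure $Y$ of the image of $W$ in $S$ is a special subvariety containing $V$.
\end{teo}

The main point is to pass from right translations to left translations.

\begin{lem}\label{germ}
Let $A\subset\GL(\fg)$ be an analytic set such that $\rho(\Lambda)\subset A$ and $\rho(\Gamma_H)A=A$. Suppose that the vector fields $g\mapsto g\,d\rho(\xi)$, for $\xi\in\fh$, are tangent to $A$. Then the vector fields $g\mapsto d\rho(\xi)g$, for $\xi\in\fh$, are tangent to $A$ in a neighbourhood of $1$.
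\end{lem}

\begin{proof}
For $h\in\Lambda$, let $A_h$ be the germ at $1$ of $A\rho(h)^{-1}$. The flow of $g\mapsto g\,d\rho(\xi)$ is right multiplication by $\rho(\exp t\xi)$, and it preserves $A$ locally. Hence $A_{h\exp\xi}=A_h$ for all small $\xi\in\fh$. As $\Lambda$ is connected, $A_h=A_1$ for every $h\in\Lambda$. For $\gamma\in\Gamma_H\subset\Lambda$, we have
\begin{align*}
\rho(\gamma)A\rho(\gamma)^{-1}=A\rho(\gamma)^{-1},
\end{align*}
and so conjugation by $\rho(\gamma)$ takes $A_1$ to $A_\gamma=A_1$.

Let $\mathcal O$ be the ring of holomorphic germs at $1\in\GL(\fg)$, let $\mathcal M$ be its maximal ideal, and let $I$ be the ideal of $A_1$. The quotient $\mathcal O/\mathcal M^k$ is the space of polynomials of degree less than $k$ in the entries of $g-1$. Conjugation makes it an algebraic representation of $\mathbf H^\der(\CC)$. The image of $I$ in it is stable under $\Gamma_H$, hence under $\mathbf H^\der(\CC)$ by Zariski density, and hence under $\fh$. In other words, for $\xi\in\fh$, the vector field
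\begin{align*}
c_\xi:g\mapsto d\rho(\xi)g-g\,d\rho(\xi)
\end{align*}
maps $I$ into $I+\mathcal M^k$ for every $k$. By Krull's intersection theorem, $c_\xi I\subset I$. Since the ideal sheaf of $A$ is coherent, $c_\xi$ is tangent to $A$ near $1$. Adding $g\mapsto g\,d\rho(\xi)$, and letting $\xi$ run through a basis of $\fh$, we obtain the lemma.
\end{proof}

The hypothesis that $V$ is non-facteur is used only in the next lemma.

\begin{lem}\label{monodromy}
Let $Y$ be a subvariety of $S$ and let $\wt Y$ be an irreducible component of $\pi^{-1}(Y)$. If every $\xi\in\fh$ is tangent to $\wt Y$, then $Y$ is special.
\end{lem}

\begin{proof}
We use the notation of Section \ref{andre}, and we write $\mathfrak m$ and $\mathfrak p$ for the real Lie algebras of $\mathbf M$ and $\mathbf P^\der$. Since $\wt Y$ is closed in $X^+$, it is stable under $H$. Therefore $\Gamma_H\subset\Gamma_Y$ and, by Zariski density, $\fh\subset\mathfrak m$.

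Let $\mathfrak l\supset\fh$ be the space of elements of $\mathfrak m$ that are tangent to $\wt Y$. It is stable under $\Gamma_Y$, so it is an ideal of $\mathfrak m$. As $\mathfrak m$ is an ideal of the semisimple algebra $\mathfrak p$, so is $\mathfrak l$. The complementary ideal commutes with $\fh$. Since $V$ is non-facteur, the corresponding normal subgroup of $\mathbf P^\der(\RR)^+$ is compact, and so it acts trivially on $X^+_{\mathbf P}$. Thus $\mathfrak l$ spans the tangent space of $X^+_{\mathbf P}$ at every point. It follows that $\dim\wt Y=\dim X^+_{\mathbf P}$, whence $\wt Y=X^+_{\mathbf P}$ and $Y=\pi(X^+_{\mathbf P})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The image of $\sigma(\Lambda)$ in $S$ is $V\cap U$, so $V\subset Y$.

Let $\Omega$ be the set of $g\in\GL(\fg)$ such that $g\fq_o=\fq_x$ for some $x\in\wt U$, and write $x=\beta(g)$. By the Borel embedding, $\Omega$ is a locally closed submanifold and $\beta:\Omega\to\wt U$ is well defined and holomorphic. By (\ref{graph}), the set $p^{-1}(U\times Q)$ is the graph of $\beta$. Hence the second projection maps $p^{-1}(W)$ isomorphically onto an analytic set $A\subset\Omega$. This set contains $\rho(\Lambda)$ and is stable under left multiplication by $\rho(\Gamma)$. By (\ref{sharp}), the fields $g\mapsto g\,d\rho(\xi)$, for $\xi\in\fh$, are tangent to it.

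By Lemma \ref{germ}, the fields $g\mapsto d\rho(\xi)g$ are tangent to an open neighbourhood $A'$ of $1$ in $A$. We shrink $A'$ so that $\beta(A')$ meets only finitely many irreducible components of $\pi^{-1}(Y)$. For $g\in A'$, $\xi\in\fh$, and small $t$, we have
\begin{align*}
\exp(t\xi)\beta(g)=\beta(\rho(\exp t\xi)g)\in\beta(A)\subset\pi^{-1}(Y).
\end{align*}
So $\xi$ is tangent to $\pi^{-1}(Y)$ at each of its smooth points lying in $\beta(A')$. The map $A\to W$ is a local isomorphism, and $W\to Y$ is dominant, hence a submersion on a dense open set. Therefore $\beta(A')$ contains a non-empty open subset of the smooth locus of $\pi^{-1}(Y)$. If $\wt Y$ is an irreducible component meeting this subset, then every $\xi\in\fh$ is tangent to $\wt Y$, and Lemma \ref{monodromy} applies.
\end{proof}

\section{Reductions for Theorem \ref{maintheorem}}\label{reductions}

We show that it is enough to prove the inequality
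\begin{align}\label{neatbound}
\deg V\leq\bigl(2^{r^2+1}m^n\deg Z\bigr)^{2^{r^2}}
\end{align}
when $Z$ is a subvariety of $S=\Gamma\backslash X^+$, with $\Gamma$ neat, and $V$ is a non-facteur maximal special subvariety of $Z$.

\subsection{Passing to a connected component}

The variety $Z$ of Theorem \ref{maintheorem} lies in the image of $X^+\times\{\alpha\}$ for some $\alpha\in\mathbf G(\AAA_f)$. This component of $\Sh_K(\mathbf G,X)$ is $S=\Gamma\backslash X^+$, where $\Gamma=\mathbf G(\QQ)\cap\mathbf G(\RR)^+\cap\alpha K\alpha^{-1}$. The special subvarieties contained in it are the images of the domains $X^+_{\mathbf H}$ of Section \ref{special}.

\subsection{Passing to neat level}

The adjoint representation embeds $\Gamma$ in $\GL_N(\ZZ)$. Let $\Gamma'$ be the kernel of reduction modulo $3$. It has index at most $3^{N^2}$, and it is neat because a root of unity congruent to $1$ modulo $3$ equals $1$. The Baily-Borel bundle of $S$, in general a $\QQ$-line bundle, pulls back to that of $S'=\Gamma'\backslash X^+$.

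Let $V$ be the image of $X^+_{\mathbf H}$ in $S$, let $V'$ be its image in $S'$, and let $Z'$ be an irreducible component of the preimage of $Z$ that contains $V'$. The map $S'\to S$ is the quotient by a finite group, and it takes special subvarieties to special subvarieties. Hence $Z'$ surjects onto $Z$, and $V'$ is a non-facteur maximal special subvariety of $Z'$. By the projection formula,
\begin{align*}
\deg V\leq\deg V',\qquad1\leq\deg Z'\leq3^{N^2}\deg Z.
\end{align*}
Since $3\leq r\leq N$ and $2\cdot6^{N^2}\leq7^{N^2}$, the inequality (\ref{neatbound}) for $V'\subset Z'$ implies Theorem \ref{maintheorem}.

\section{Proof of Main Theorem \ref{maintheorem}}

We return to the notation of Section \ref{sec:criterion}. The following proposition performs a single cut.

\begin{prop}\label{induction}
Let $W$ be a subvariety of $B$, of degree $d$, containing $\sigma(\Lambda)$. Then, either
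\begin{itemize}
\item $\xi^\sharp$ is tangent to $W$ for every $\xi\in\fh$, or
\item there is a subvariety $W'\subsetneq W$, of degree at most $d(d+b)$, containing $\sigma(\Lambda)$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\xi\in\fh$ and that $\xi^\sharp$ is not tangent to $W$. By Lemma \ref{equation}, there is an $F\in\cB_d$ vanishing on $W$ such that $F'=\delta\Delta\,\xi^\sharp F$ is not identically zero on $W$. By Lemma \ref{degreefield}, $F'\in\cB_{d+b}$.

For $h\in\Lambda$, the velocity of the curve $t\mapsto h\exp(t\xi)o$ at $t=0$ is $(\rho(h)\xi)_{ho}$. Comparing with (\ref{sharp}), we see that
\begin{align*}
(\xi^\sharp F)(\sigma(h))=\frac{d}{dt}\Big|_{t=0}F(\sigma(h\exp t\xi))=0.
\end{align*}
Thus $F'$ vanishes on $\sigma(\Lambda)$. Since $\Lambda$ is a connected manifold and $\sigma$ is real analytic, the Zariski closure of $\sigma(\Lambda)$ is irreducible. It therefore lies in one irreducible component $W'$ of $W\cap\{F'=0\}$, and (D1) gives $\deg W'\leq d(d+b)$.
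\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Section \ref{reductions}, it remains to prove (\ref{neatbound}). We start from
\begin{align*}
W_0=(Z\cap U)\times Q,
\end{align*}
which contains $\sigma(\Lambda)$. The closure of $Q$ in $\PP^{r^2}$ is a linear subspace of codimension $n(r-n)\geq n$. Hence $\dim W_0\leq r^2$, and
\begin{align*}
\deg W_0=\binom{\dim W_0}{\dim Z}m^{\dim Z}\deg Z\leq2^{r^2}m^n\deg Z.
\end{align*}
We also have $b=8nmr\leq4r^2m\leq2^{r^2}m^n\deg Z$.

Apply Proposition \ref{induction} repeatedly, beginning with $W_0$. Each cut lowers the dimension, and it satisfies $\deg W'+b\leq(\deg W+b)^2$. After at most $r^2$ cuts, we reach a subvariety $W\subset W_0$, containing $\sigma(\Lambda)$, to which $\xi^\sharp$ is tangent for every $\xi\in\fh$, and for which
\begin{align*}
\deg W\leq(\deg W_0+b)^{2^{r^2}}\leq\bigl(2^{r^2+1}m^n\deg Z\bigr)^{2^{r^2}}.
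\end{align*}

By Theorem \ref{criterion}, the Zariski closure $Y$ of the image of $W$ in $S$ is special, and $V\subset Y\subset Z$. Since $V$ is maximal, $Y=V$. In the affine coordinates on $B$, the map $W\to Y$ is the linear projection onto $\varphi_1,\ldots,\varphi_\ell$. By (D2), we conclude that $m^{\dim V}\deg V\leq\deg W$, and (\ref{neatbound}) follows.
\end{proof}

\end{document}
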